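\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\Sall}{S_{\mathrm{all}}}
\newcommand{\Sin}{S_{\mathrm{in}}}
\newcommand{\Sout}{S_{\mathrm{out}}}

\title{Fingerprinting Codes Meet P\'olya's Urn:\\ A Simple Lower Bound for Adaptive Data Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lyu and Talwar proved that answering $Q$ adaptive statistical queries over a domain of size $N$, with error $\alpha$ on both the sample and the population, takes $\Omega\big(\frac{\sqrt{\log N}\log Q}{\alpha^3\log(1/\alpha)}\big)$ samples. Their argument uses exponential tilts, the divergence theorem, a reconstruction procedure, and a reduction to a special class of algorithms. We give a short, self-contained proof that needs only an identity for P\'olya's urn and elementary moment bounds. It keeps their $O(\log N)$ rounds of adaptivity and strengthens the conclusion in two ways.
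\begin{itemize}
\item The success probability of the attack rises from $\Omega(\alpha)$ to $1-o(1)$.
\item The factor $\log(1/\alpha)$ disappears. The exception is a range of domains of size polynomial in $1/\alpha$, where it shrinks to its square root.
\end{itemize}
Their lower bounds for population accuracy alone follow from the same attack.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In adaptive data analysis~\cite{DFHPRR15,HU14}, an algorithm $\calA$ holds a sample $x=(x^1,\dots,x^n)$ drawn i.i.d.\ from an unknown distribution $\calD$ on a domain of size $N$. A statistical query is a function $q$ from the domain to $[-1,1]$. Its population value is $q(\calD)=\E_{x'\sim\calD}[q(x')]$, and its sample value is $q(x)=\frac1n\sum_j q(x^j)$. An answer is \emph{population-accurate} if it is within $\alpha$ of $q(\calD)$, and \emph{sample-accurate} if it is within $\alpha$ of $q(x)$.

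An \emph{attack} chooses $\calD$ and then sends queries in rounds. It sees the answers from earlier rounds, but not the sample. The algorithm may be randomized and computationally unbounded, and it may read the full description of all queries in a round before answering them.

Private multiplicative weights~\cite{HR10,BNSSSU16} gives both kinds of accuracy for $Q$ queries with $\sqrt{\log N}\log Q/\alpha^3$ samples, up to factors polylogarithmic in $1/\alpha$. The main theorem of Lyu and Talwar~\cite{LT25} says that this is essentially optimal. They derive it from a general geometric theory of fingerprinting. The purpose of this paper is to prove it directly.

\subsection{Our Results}

\paragraph*{The lower bound over a bounded domain.} We prove the following strengthening of \cite[Theorem 1]{LT25}.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro-main}
Suppose $\calA$ uses $o\big(\frac{\sqrt{\log N}\log Q}{\alpha^3\sqrt{\log(1/\alpha)}}\big)$ samples. Then an attack with $Q$ queries in $O(\log N)$ rounds forces, with probability $1-o(1)$, an answer that is not both sample- and population-accurate. The factor $\sqrt{\log(1/\alpha)}$ can be omitted when $N\ge(\log Q/\alpha^4)^{1+\Omega(1)}$.
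\end{theorem}

\paragraph*{Population accuracy alone.} Leaving out the last query of the attack gives the corresponding strengthening of \cite[Theorem 2]{LT25}.

\begin{theorem}[Informal version of Theorem~\ref{thm:pop}]
If the sample bound in Theorem~\ref{thm:intro-main} is multiplied by $\alpha$, the attack forces an answer that is not population-accurate, with probability $1-o(1)$.
\end{theorem}

\paragraph*{What is simpler.} As in other fingerprinting arguments, we give each user a score and show that accurate answers raise the scores of the sampled users. We replace each of the three main steps of \cite{LT25}.
\begin{itemize}
\item \emph{Producing score.} They tilt by a parameter in an $\ell_1$ ball, apply the divergence theorem, and estimate a surface integral. We draw signs from P\'olya urns. The total score then satisfies an algebraic identity that holds for every outcome.
\item \emph{Reading the answers.} They solve a reconstruction problem and project its solution onto a polytope. We add up the queries that received the largest answers and truncate the sum.
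\item \emph{Keeping scores small.} They analyze ``fair'' algorithms, and then make every algorithm fair by deleting high-scoring points. Deletion perturbs the queries, so tail bounds are needed to keep the deleted mass below $\alpha$. We let the top fifth of the users rest in each round and regroup the others. This causes no error, and needs no threshold or tail bound.
\end{itemize}

\paragraph*{Future directions.} We do not know whether the factor $\sqrt{\log(1/\alpha)}$ can also be removed for the smallest domains. The results of \cite{LT25} on private query release, including those for random queries, are not treated here.

\subsection{Related Work}

Fingerprinting codes~\cite{BS98,Tar03} were brought to privacy lower bounds by Bun, Ullman and Vadhan~\cite{BUV14}, who also showed how composing them with reconstruction gains a factor of $\log Q/\alpha^2$. Hardt and Ullman~\cite{HU14} and Steinke and Ullman~\cite{SU15} applied them to adaptive data analysis, and we use their one-time pad to hide a query outside the sample. Removing users whose score crosses a threshold appears in~\cite{LDRSW13,SU15}. Our resting rule is a variant of that idea.

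Besides \cite{LT25}, the closest work is that of Nissim, Smith, Steinke, Stemmer and Ullman~\cite{NSSSU18}, who prove an $\tilde\Omega(\sqrt Q/\alpha^2)$ bound over large domains. We follow their outline of accumulating scores over a population of named users and then submitting the score as a query. From \cite{LT25} we take the tensor-product query family and the schedule of one batch per bit of the domain. Hadamard queries were used for reconstruction by Dwork and Yekhanin~\cite{DY08}, and summing the best-performing queries resembles the boosting attack of Blum and Hardt~\cite{BH15}.

The urn is classical~\cite{EP23}, and its draws are distributed like tosses of a coin with a uniformly random bias. Lemma~\ref{lem:urn} is therefore a finite form of the fingerprinting lemma~\cite{DSSUV15,BSU17}. Conjugate priors were used in fingerprinting by Steinke and Ullman~\cite{SU17} and by Narayanan~\cite{Nar23}, whose argument is explicitly Bayesian.

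Recently, Gribelyuk, Lin, Lyu, Majid, Woodruff, Yu and Zhou~\cite{GLLMWYZ26} achieved population accuracy with $\frac{\sqrt{\log N}}{\alpha^2}\,\mathrm{polylog}(Q/\alpha)$ samples. Hence sample accuracy cannot be dropped from Theorem~\ref{thm:intro-main}.

\section{Fingerprinting Codes Meet P\'olya's Urn}

\paragraph*{Notation.} Logarithms are base two, and $O_\gamma(\cdot)$ hides a constant depending only on $\gamma$. Fix $\alpha\in(0,1/10]$ and integers $d,m\ge1$. Eventually $d$ will be about $\log N$ and $m$ about $\log Q$. Let $k$ be the power of two with $\frac{1}{200\alpha^2}<k\le\frac{1}{100\alpha^2}$, and put
\[
T=mk,\qquad \ell=4\lceil\sqrt d/\alpha^2\rceil,\qquad L=\tfrac54T\ell .
\]
There will be $L$ users. In each round, four fifths of them form $T$ groups of size $\ell$.

\subsection{The Urn}

P\'olya's urn generates signs $v_1,\dots,v_\ell\in\{\pm1\}$ one at a time by the rule
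\[
\E[v_{s+1}\mid v_1,\dots,v_s]=\mu_s,\qquad\text{where }\ \mu_s=\frac{v_1+\dots+v_s}{s+2}.
\]
Equivalently, a sign that has appeared $a$ times in the first $s$ draws comes next with probability $\frac{a+1}{s+2}$. A string with $a$ pluses thus has probability $a!\,(\ell-a)!/(\ell+1)!$. In particular, the law of $v$ is invariant under permuting the coordinates and under $v\mapsto-v$. We call $\mu=\mu_\ell$ the \emph{center} of the urn, and $z=\frac1\ell\sum_iv_i=\frac{\ell+2}{\ell}\mu$ its \emph{average}.

\begin{lemma}\label{lem:urn}
We have $\E[z^2]\ge1/3$, and for every outcome,
\begin{equation}\label{eq:identity}
\sum_{i=1}^\ell(v_i-\mu)=2\mu .
\end{equation}
Moreover, fix $J\subseteq[\ell]$ and condition on $(v_j)_{j\in J}$. Then $v_i-\mu$ has mean zero for each $i\notin J$, and $\sum_{i\notin J}(v_i-\mu)$ has variance at most $|J|+2$.
\end{lemma}

\begin{proof}
For $i\ne j$ we have $\E[v_iv_j]=\E[v_1\mu_1]=1/3$, so $\E[z^2]\ge1/3$. Identity~\eqref{eq:identity} restates $\sum_iv_i=(\ell+2)\mu$.

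For the remaining claims, symmetry lets us take $J=\{1,\dots,s\}$ and $i=s+1$. Since
\[
\mu_{j+1}-\mu_j=\frac{v_{j+1}-\mu_j}{j+3},
\]
the sequence $(\mu_j)$ is a martingale, and this step has conditional variance at most $(j+3)^{-2}$. So both $v_{s+1}$ and $\mu$ have conditional mean $\mu_s$. Finally,
\[
\sum_{i>s}(v_i-\mu)=(\ell+2)\mu-(s+2)\mu_s-(\ell-s)\mu=(s+2)(\mu-\mu_s),
\]
whose conditional variance is at most $(s+2)^2\sum_{j\ge s}(j+3)^{-2}\le s+2$.
\end{proof}

\subsection{Post-Processing the Answers}\label{sec:decode}

Now let $z\in[-1,1]^T$ list the averages of $T$ independent urns, and split it into blocks $z^1,\dots,z^m\in[-1,1]^k$. From noisy linear measurements of $z$, we want a bounded vector that correlates with $z$.

Let $u^1,\dots,u^k\in\{\pm1\}^k$ be the pairwise orthogonal rows of a Hadamard matrix. Define
\[
H_j=\big\{(g_1u^j,\dots,g_mu^j):g\in\{\pm1\}^m\big\}\subseteq\{\pm1\}^T,\qquad H=H_1\cup\dots\cup H_k .
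\]
Given real numbers $(a_h)_{h\in H}$, let $h^j$ maximize $a_h$ over $H_j$, breaking ties in a fixed order. Put $w=\frac1{\sqrt k}\sum_jh^j$. The \emph{decoded vector} $f$ is $w$ with each coordinate truncated to $[-6,6]$. We compare $\langle f,z\rangle$ with
\[
\Phi(z)=\frac1{\sqrt k}\sum_{j=1}^k\max_{h\in H_j}\langle h,z\rangle=\frac1{\sqrt k}\sum_{b=1}^m\sum_{j=1}^k|\langle u^j,z^b\rangle| .
\]

\begin{lemma}\label{lem:decode}
Whenever $|a_h-\frac{4}{5T}\langle h,z\rangle|\le\alpha$ for all $h\in H$, we have $\langle f,z\rangle\ge\Phi(z)-\frac7{24}T$. Furthermore, $\E[\Phi(z)]\ge T/3$ and $\Var[\Phi(z)]\le T^2/m$.
\end{lemma}

\begin{proof}
By the choice of $h^j$, we have $\langle h^j,z\rangle\ge\max_{h\in H_j}\langle h,z\rangle-\frac52\alpha T$. Summing over $j$ and using $\alpha\sqrt k\le1/10$ gives $\langle w,z\rangle\ge\Phi(z)-T/4$. The $h^j$ are pairwise orthogonal, so $\|w\|_2^2=T$. Since $|w_t|-6\le w_t^2/24$, truncation moves $w$ by at most $T/24$ in $\ell_1$ norm. This proves the first claim.

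The coordinates of $z$ are i.i.d.\ and symmetric, with variance $\sigma^2\ge1/3$ and fourth moment at most $\sigma^2\le3\sigma^4$. Hence $Y=\langle u^j,z^b\rangle/\sqrt k$ satisfies $\E[Y^2]=\sigma^2$ and $\E[Y^4]\le\frac{3k+3k(k-1)}{k^2}\sigma^4=3\sigma^4$. H\"older's inequality $\E[Y^2]^3\le\E[|Y|]^2\,\E[Y^4]$ gives $\E[|Y|]\ge1/3$, and so $\E[\Phi(z)]\ge T/3$.

The $m$ blocks contribute independently to $\Phi(z)$. By Cauchy--Schwarz, block $b$ contributes between $0$ and $\sqrt k\,\|z^b\|_2\le k$. Thus $\Var[\Phi(z)]\le mk^2=T^2/m$.
\end{proof}

\section{Lower Bounds on Adaptive Data Analysis}

\subsection{Overview and Intuition}

Call a user an \emph{insider} if it appears in the sample, and an \emph{outsider} otherwise. By \eqref{eq:identity} and Lemma~\ref{lem:decode}, $d$ accurately answered rounds create a total score of order $dT$. The algorithm cannot see the outsiders' signs, so their scores are martingales, and most of the total lands on the insiders. Resting the users with extreme scores keeps everyone on the outsiders' scale of $\sqrt d$. The normalized score is then a query whose sample value exceeds its population value by about $T\sqrt d/n$. If $n\ll T\sqrt d/\alpha$, no answer is close to both values.

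\subsection{The Attack}\label{sec:attack}

The domain is $[L]\times\{\pm1\}^d$. Give each user $i\in[L]$ an independent uniform \emph{key} $y^i\in\{\pm1\}^d$, and let $\calD$ be uniform on the $L$ points $(i,y^i)$. Every user starts with score $S_i=0$. Round $r=1,\dots,d$ proceeds as follows.
\begin{enumerate}
\item The $L/5$ users with the largest $|S_i|$ \emph{rest}, with ties broken by index. The others are \emph{active}. Split them, in index order, into groups $G_1,\dots,G_T$ of size $\ell$.
\item Run a fresh urn for each group to give its members signs $v_i$. From now on, $\mu_t$ and $z_t$ denote the center and the average of the urn of $G_t$. Each active user gets the \emph{masked bit} $c_i=v_iy^i_r$.
\item For every $h\in H$, ask the query
\[
q_h(i,y)=\begin{cases}h_t\,c_i\,y_r&\text{if }i\in G_t,\\0&\text{if $i$ rests.}\end{cases}
\]
\item Decode $f\in[-6,6]^T$ from the answers as in Section~\ref{sec:decode}. For each $t$ and each $i\in G_t$, add $f_t(v_i-\mu_t)$ to $S_i$.
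\end{enumerate}
After round $d$, put $B=\max_i|S_i|$ and ask one last query, $q^*(i,y)=S_i/B$ (or $q^*=0$ if $B=0$).

The attack uses $d+1$ rounds and $dk2^m+1$ queries. A score changes by at most $12$ per round. We write $\Sin$ and $\Sout$ for the sums of the final scores of the insiders and of the outsiders, counting each user once, and $\Sall=\Sin+\Sout$.

\subsection{Lower Bounding the Score}

Let $\Acc$ be the event that all answers in the first $d$ rounds are population-accurate.

\begin{lemma}\label{lem:total}
$\Pr[\Acc\text{ and }\Sall<dT/48]\le48^2/(dm)$.
\end{lemma}

\begin{proof}
Let $f^{(r)}$ and $z^{(r)}$ be the vectors $f$ and $z$ of round $r$. Applying \eqref{eq:identity} to every group gives
\[
\Sall=\frac{2\ell}{\ell+2}\sum_{r=1}^d\langle f^{(r)},z^{(r)}\rangle .
\]
The $z^{(r)}$ are independent. By Lemma~\ref{lem:decode} and Chebyshev's inequality, $\sum_r\Phi(z^{(r)})\ge(\frac13-\frac1{48})dT$ except with probability $48^2/(dm)$.

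Suppose this inequality and $\Acc$ both hold. In round $r$ we have $q_h(i,y^i)=h_tv_i$ for $i\in G_t$, so $q_h(\calD)=\frac\ell L\langle h,z^{(r)}\rangle=\frac4{5T}\langle h,z^{(r)}\rangle$. The first claim of Lemma~\ref{lem:decode} therefore applies in every round. As $\frac{2\ell}{\ell+2}\ge1$, we get $\Sall\ge(\frac13-\frac1{48}-\frac7{24})dT=dT/48$.
\end{proof}

\subsection{Upper Bounding the Score}

The next two lemmas hold whether or not $\calA$ is accurate. We generate the sample by choosing $n$ users uniformly and independently. This choice, the coins of $\calA$, the keys and the urns are mutually independent.

\begin{lemma}\label{lem:out}
Conditioned on the list of sampled users, $\E[S_i^2]\le144d$ for each outsider $i$, and $\E[\Sout^2]\le36d(n+2T)$.
\end{lemma}

\begin{proof}
Fix the coins of $\calA$ as well. Let $\calF_r$ consist of:
\begin{enumerate}
\item[(a)] the insiders' keys, the first $r-1$ key bits of every outsider, and the urns of earlier rounds;
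\item[(b)] the round-$r$ signs of the active insiders;
\item[(c)] the round-$r$ masked bits of the active outsiders.
\end{enumerate}
Item (a) determines the sample and all earlier rounds, and hence the groups of round $r$. With (b) and (c), it also determines the queries of round $r$, their answers, and $f$.

Given (a) and all signs of round $r$, the outsiders' key bits $y^i_r$ are still uniform and independent, and hence so are the bits in (c). Thus (c) carries no information about the signs. It follows that, given $\calF_r$, the $T$ urns of round $r$ are independent, and each is conditioned only on the signs of its insiders.

Apply Lemma~\ref{lem:urn} to each group $G_t$, with $J_t$ its set of insiders. Given $\calF_r$, the round-$r$ increment of each outsider has mean zero and second moment at most $144$. The sum of these increments has mean zero and second moment at most
\[
\sum_{t=1}^Tf_t^2\,(|J_t|+2)\le36(n+2T).
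\]
Since $\calF_r$ determines all earlier increments, second moments add over the $d$ rounds.
\end{proof}

The resting rule transfers this control from the outsiders to all users.

\begin{lemma}\label{lem:max}
If $n\le L/10$, then $\E[B]\le50\sqrt d$.
\end{lemma}

\begin{proof}
Let $\tau_r$ be the $(L/5)$-th largest of the numbers $|S_i|$ after round $r$, with $\tau_0=0$. The top $L/5$ users do not move during a round, so $\tau_0\le\tau_1\le\dots\le\tau_d$. A user who is active in round $r$ starts that round with $|S_i|\le\tau_{r-1}$. Hence $B\le\tau_d+12$.

At least $L/5-n\ge L/10$ outsiders finish with $|S_i|\ge\tau_d$. Lemma~\ref{lem:out} then gives $\frac L{10}\E[\tau_d^2]\le144dL$, so $\E[\tau_d]\le38\sqrt d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro-main}}

We first state the bound in terms of $d$ and $m$, and then choose these parameters.

\begin{proposition}\label{prop:main}
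Suppose the domain has at least $L2^d$ points, or that $d=1$ and it has at least $2T+1$ points. Let $\calA$ use $n\ge1$ samples, and put $\rho=\frac{\alpha n}{T\sqrt d}$. There is an attack with $d+1$ rounds and $dk2^m+1$ queries under which, except with probability $O(\rho+\frac1{dm})$, some answer is not both sample- and population-accurate.
\end{proposition}

\begin{proof}
We may assume $\rho\le1$, so that $n\le\rho\alpha L/5\le L/10$. Suppose first that the domain has at least $L2^d$ points. Run the attack of Section~\ref{sec:attack}, with all queries equal to zero on any extra points.

\paragraph*{The insiders hold the score.} Let $\calE$ be the event that $\Sall\ge dT/48$ and $|\Sout|\le dT/96$. By Lemmas~\ref{lem:total} and~\ref{lem:out} and Chebyshev's inequality,
\begin{equation}\label{eq:good}
\Pr[\Acc\setminus\calE]=O\Big(\frac1{dm}+\frac{n+T}{dT^2}\Big)=O\Big(\rho+\frac1{dm}\Big).
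\end{equation}
The last step uses $\frac n{dT^2}=\frac{\rho}{\alpha T\sqrt d}$ and $\alpha T\ge\frac1{200\alpha}\ge\frac1{20}$. On $\calE$ we have
\begin{equation}\label{eq:in}
\Sin\ge\Sall/2\ge dT/96 .
\end{equation}

\paragraph*{The last query.} Let $R$ be $n$ minus the number of insiders. It is at most the number of pairs of draws that pick the same user, so $\E[R]\le n^2/L\le\rho\alpha n$. Each repeated draw contributes at least $-1$ to $nq^*(x)$. So on $\calE$, by \eqref{eq:in} and $L\ge4n$,
\[
q^*(x)-q^*(\calD)\ \ge\ \frac{\Sin}{nB}-\frac Rn-\frac{\Sall}{LB}\ \ge\ \frac{\Sall}{4nB}-\frac Rn\ \ge\ \frac{\alpha\sqrt d}{192\rho B}-\frac Rn .
\]
If the answer to $q^*$ is accurate in both senses, the left side is at most $2\alpha$. This forces $R\ge\alpha n$ or $B\ge\frac{\sqrt d}{576\rho}$. By Markov's inequality and Lemma~\ref{lem:max}, each of these events has probability $O(\rho)$. Together with \eqref{eq:good}, this proves the claim.

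\paragraph*{A smaller domain when $d=1$.} In this case the groups are known in advance, and keys are unnecessary. Draw the signs first. Represent each $i\in G_t$ by the point $(t,v_i)$, and each resting user by $\bot$, which takes $2T+1$ points in all. Let $\calD$ be the law of the point of a uniform user, and set $q_h(t,b)=h_tb$ and $q_h(\bot)=0$. Users with the same point get the same score, so $q^*$ is well defined (set it to zero on unused points).

Each query takes the same value on each user as before. The answers to the $q_h$ are determined by the coins of $\calA$, the sampled users and their signs, so the proof of Lemma~\ref{lem:out} applies with item (b) alone. The rest of the analysis is unchanged.
\end{proof}

\begin{theorem}\label{thm:main}
Fix $\gamma\in(0,1)$. Let $N,Q\ge2$ be integers and $\alpha\in(0,1/10]$, with
\begin{equation}\label{eq:range}
\frac{\log Q}{\alpha^2}\le N^{1-\gamma}\qquad\text{and}\qquad\frac{\log N}{\alpha^2}\le Q^{1-\gamma}.
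\end{equation}
Define
\[
n^*=\frac{\sqrt{\log N}\,\log Q}{\alpha^3}\cdot
\begin{cases}1&\text{if }\ \alpha^{-4}\log Q\le N^{1-\gamma/2},\\ 1/\sqrt{\log(1/\alpha)}&\text{otherwise.}\end{cases}
\]
For every algorithm over $[N]$ with $n\ge1$ samples, there is an attack with $O(\log N)$ rounds and at most $Q$ queries under which, with probability $1-O_\gamma\big(\frac n{n^*}+\frac1{\log Q}\big)$, some answer is not both sample- and population-accurate. This probability is $1-o(1)$ when $n=o(n^*)$.
\end{theorem}

\begin{proof}
We may assume $\gamma\log Q\ge1$, since otherwise the bound is vacuous. Take $m=\lfloor\gamma\log Q\rfloor$. Then $T=\Theta_\gamma(\alpha^{-2}\log Q)$ and $T\le\frac{\log Q}{100\alpha^2}$.

If $\alpha^{-4}\log Q\le N^{1-\gamma/2}$, take $d=\lceil\frac\gamma4\log N\rceil$. The domain is large enough, because
\[
L2^d\le\frac{10T}{\alpha^2}\sqrt d\,2^d\le\frac{N^{1-\gamma/2}}{10}\cdot4^d\le N .
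\]
Otherwise, take $d=1$. Here \eqref{eq:range} gives $2T+1\le N$. It also gives $N^{\gamma/2}<\alpha^{-2}$, so $\log N=O_\gamma(\log(1/\alpha))$.

In both cases $T\sqrt d/\alpha=\Omega_\gamma(n^*)$. Also $d\le\log N$, so the number of queries is $dk2^m+1\le Q/100+1\le Q$. Now apply Proposition~\ref{prop:main}. For the last sentence, note that \eqref{eq:range} bounds $n^*$ by a function of $Q$, so $n=o(n^*)$ forces $Q\to\infty$.
\end{proof}

\begin{remark}
Condition \eqref{eq:range} makes the parameter regime of \cite{LT25} explicit. Their statement writes it as $N\ll2^Q$, $Q\ll2^N$ and $1/\alpha\ll\min(N,Q)$. Their proof takes this to mean that $N=2^dmk$ and $Q=2^mkd$ with $d=\Theta(\log N)$, $m=\Theta(\log Q)$ and $k=\Theta(\alpha^{-2})$, which implies \eqref{eq:range} for a constant $\gamma$. Reading $\ll$ merely as little-$o$ would not suffice: $O(N/\alpha^2)$ samples answer all queries at once, which is below the bound when $\log Q=1/\alpha=N^{0.9}$.
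\end{remark}

\subsection{On Dropping Sample Accuracy}

\begin{theorem}\label{thm:pop}
In the setting of Theorem~\ref{thm:main}, some answer is not population-accurate with probability $1-O_\gamma\big(\frac n{\alpha n^*}+\frac1{\log Q}\big)$.
\end{theorem}

\begin{proof}
Use the same attack and parameters, and again assume $\rho\le1$. Since $\Sin\le nB$, inequality \eqref{eq:in} shows that $B\ge\frac{dT}{96n}=\frac{\alpha\sqrt d}{96\rho}$ on $\calE$. Lemma~\ref{lem:max} and Markov's inequality give $\Pr[\calE]=O(\rho/\alpha)$. By \eqref{eq:good}, $\Pr[\Acc]=O(\frac\rho\alpha+\frac1{dm})$.
\end{proof}

\paragraph*{Few queries.} The last estimate holds for all $d$ and $m$. Take $m=1$ and $d$ large, over a domain of at least $L2^d$ points. Then $d$ rounds of at most $1/\alpha^2$ queries each defeat the population accuracy of any algorithm with $o(\sqrt d/\alpha^2)$ samples. This is \cite[Theorem 3]{LT25} without its logarithmic factor.

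\begin{thebibliography}{GLLMWYZ26}

\bibitem[BH15]{BH15} A.~Blum and M.~Hardt. The Ladder: A reliable leaderboard for machine learning competitions. In \emph{ICML}, 2015.

\bibitem[BNSSSU16]{BNSSSU16} R.~Bassily, K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, and J.~Ullman. Algorithmic stability for adaptive data analysis. In \emph{STOC}, 2016.

\bibitem[BS98]{BS98} D.~Boneh and J.~Shaw. Collusion-secure fingerprinting for digital data. \emph{IEEE Transactions on Information Theory}, 1998.

\bibitem[BSU17]{BSU17} M.~Bun, T.~Steinke, and J.~Ullman. Make up your mind: The price of online queries in differential privacy. In \emph{SODA}, 2017.

\bibitem[BUV14]{BUV14} M.~Bun, J.~Ullman, and S.~Vadhan. Fingerprinting codes and the price of approximate differential privacy. In \emph{STOC}, 2014.

\bibitem[DFHPRR15]{DFHPRR15} C.~Dwork, V.~Feldman, M.~Hardt, T.~Pitassi, O.~Reingold, and A.~Roth. Preserving statistical validity in adaptive data analysis. In \emph{STOC}, 2015.

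\bibitem[DSSUV15]{DSSUV15} C.~Dwork, A.~Smith, T.~Steinke, J.~Ullman, and S.~Vadhan. Robust traceability from trace amounts. In \emph{FOCS}, 2015.

\bibitem[DY08]{DY08} C.~Dwork and S.~Yekhanin. New efficient attacks on statistical disclosure control mechanisms. In \emph{CRYPTO}, 2008.

\bibitem[EP23]{EP23} F.~Eggenberger and G.~P\'olya. \"Uber die Statistik verketteter Vorg\"ange. \emph{Zeitschrift f\"ur Angewandte Mathematik und Mechanik}, 1923.

\bibitem[GLLMWYZ26]{GLLMWYZ26} E.~Gribelyuk, H.~Lin, X.~Lyu, M.~Majid, D.~P. Woodruff, H.~Yu, and S.~Zhou. Adaptive data analysis and adversarial robustness on insertion-deletion streams. arXiv:2611.08699, 2026.

\bibitem[HR10]{HR10} M.~Hardt and G.~Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. In \emph{FOCS}, 2010.

\bibitem[HU14]{HU14} M.~Hardt and J.~Ullman. Preventing false discovery in interactive data analysis is hard. In \emph{FOCS}, 2014.

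\bibitem[LDRSW13]{LDRSW13} T.~Laarhoven, J.~Doumen, P.~Roelse, B.~\v{S}kori\'c, and B.~de~Weger. Dynamic Tardos traitor tracing schemes. \emph{IEEE Transactions on Information Theory}, 2013.

\bibitem[LT25]{LT25} X.~Lyu and K.~Talwar. Fingerprinting codes meet geometry: Improved lower bounds for private query release and adaptive data analysis. In \emph{STOC}, 2025. arXiv:2412.14396.

\bibitem[Nar23]{Nar23} S.~Narayanan. Better and simpler lower bounds for differentially private statistical estimation. arXiv:2310.06289, 2023.

\bibitem[NSSSU18]{NSSSU18} K.~Nissim, A.~Smith, T.~Steinke, U.~Stemmer, and J.~Ullman. The limits of post-selection generalization. In \emph{NeurIPS}, 2018. arXiv:1806.06100.

\bibitem[SU15]{SU15} T.~Steinke and J.~Ullman. Interactive fingerprinting codes and the hardness of preventing false discovery. In \emph{COLT}, 2015.

\bibitem[SU17]{SU17} T.~Steinke and J.~Ullman. Tight lower bounds for differentially private selection. In \emph{FOCS}, 2017.

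\bibitem[Tar03]{Tar03} G.~Tardos. Optimal probabilistic fingerprint codes. In \emph{STOC}, 2003.

\end{thebibliography}

\end{document}
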